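\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Sp}{{\rm Sp}_\chi}
\newcommand{\Col}{{\rm Col}}
\newcommand{\NR}{{\rm NR}}
\newcommand{\rest}{\upharpoonright}

\title{The reaping number and the spectrum of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the reaping number can be smaller than the ultrafilter number at uncountable strong limit cardinals. At a supercompact $\kappa$, the number $\mathfrak{r}_\kappa$ can be any regular cardinal above $\kappa$ while $\mathfrak{u}_\kappa=2^\kappa$ is arbitrarily large. For every $2\leq k<\omega$ it is consistent, relative to large cardinals, that $\aleph_\omega$ is strong limit, $\mathfrak{r}_{\aleph_\omega}=\aleph_{\omega+1}$ and $\mathfrak{u}_{\aleph_\omega}=2^{\aleph_\omega}=\aleph_{\omega+k}$. The inequality at a strong limit $\aleph_\omega$ is equiconsistent with $o(\kappa)=\kappa^{++}$. \newline
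Le nombre $\mathfrak{r}_\lambda$ peut \^etre strictement inf\'erieur \`a $\mathfrak{u}_\lambda$, aussi bien pour $\lambda$ supercompact que pour $\lambda=\aleph_\omega$ fortement limite.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the distance between the characters of uniform ultrafilters and their natural lower bound, the reaping number. We begin with the relevant notions.

\begin{definition}
\label{basic} Characters and reaping. \newline
Let $\lambda$ be an infinite cardinal. For $A,B\subseteq\lambda$ write $A\subseteq^*B$ if $|A\setminus B|<\lambda$.
\begin{enumerate}
\item[$(\aleph)$] An ultrafilter $U$ on $\lambda$ is uniform if $U\subseteq[\lambda]^\lambda$. A family $\mathcal{B}\subseteq U$ is a base if every $X\in U$ satisfies $A\subseteq^*X$ for some $A\in\mathcal{B}$. The least size of a base is $\Ch(U)$.
\item[$(\beth)$] $\Sp(\lambda)=\{\Ch(U):U$ is a uniform ultrafilter on $\lambda\}$, and $\mathfrak{u}_\lambda=\min\Sp(\lambda)$.
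\item[$(\gimel)$] A set $X$ splits $A\in[\lambda]^\lambda$ if $|A\cap X|=|A\setminus X|=\lambda$. The reaping number $\mathfrak{r}_\lambda$ is the least size of a subfamily of $[\lambda]^\lambda$ whose members cannot all be split by one set.
\end{enumerate}
\end{definition}

No set splits all the members of a base, and one has $\lambda<\mathfrak{r}_\lambda\leq\mathfrak{u}_\lambda\leq2^\lambda$. Goldstern and Shelah \cite{GoSh} proved that $\mathfrak{r}_\lambda<\mathfrak{u}_\lambda$ is consistent for $\lambda=\aleph_0$. The corresponding problem for uncountable cardinals is described as widely open by Ben-Neria and Garti \cite{BG}. One can give a cheap answer by enlarging the continuum below $\lambda$. Indeed, add $\aleph_\omega$ Cohen reals to a model of GCH. Every uncountable subset of $\omega_1$ has an uncountable subset added by the first $\aleph_n$ of them, for some $n$, so $\mathfrak{r}_{\aleph_1}\leq\aleph_\omega<\mathfrak{u}_{\aleph_0}\leq\mathfrak{u}_{\aleph_1}$. This device is useless at strong limit cardinals, where most of the theory has been developed.

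Let us recall what is known there. At a supercompact $\kappa$ one can force $\mathfrak{u}_\kappa<2^\kappa$ by iterating Mathias forcing, following D\v{z}amonja and Shelah \cite{DS}. In the resulting model $\mathfrak{r}_\kappa=\mathfrak{u}_\kappa$, see \cite{BFFM}. Garti and Shelah \cite{GaSh} obtained $\mathfrak{u}_\lambda=\lambda^+<2^\lambda$ at a strong limit singular cardinal. Garti, Magidor and Shelah \cite{GMS} showed how to put many prescribed cardinals into $\Sp(\lambda)$, and pointed to the need for methods which keep cardinals out. Garti, Gitik and Shelah \cite{GGS} brought small characters down to $\aleph_\omega$. In the other direction, Wu \cite{Wu} has recently shown that $\mathfrak{u}_{\aleph_\omega}=2^{\aleph_\omega}=\aleph_{\omega+2}$ in a model of Gitik. The reaping number is not treated in \cite{Wu}.

We shall remove from the spectrum every cardinal below $2^\lambda$, while keeping the reaping number small. We do this both at a regular and at a singular cardinal:
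\begin{enumerate}
\item[$(A)$] If $\kappa$ is supercompact and $\kappa<\mu=\cf(\mu)<\theta=\theta^\kappa$, then one can force $\mathfrak{r}_\kappa=\mu$ and $\mathfrak{u}_\kappa=2^\kappa=\theta$, keeping $\kappa$ supercompact (Theorem \ref{main1}).
\item[$(B)$] If $2\leq k<\omega$, then from a suitable large cardinal one can force that $\aleph_\omega$ is strong limit, $\mathfrak{r}_{\aleph_\omega}=\aleph_{\omega+1}$ and $\mathfrak{u}_{\aleph_\omega}=2^{\aleph_\omega}=\aleph_{\omega+k}$. For $k=2$ the large cardinal assumption is optimal (Theorem \ref{main2}).
\end{enumerate}

The difficulty is that the usual way to destroy small bases is to add a set which splits everything in sight, and this increases $\mathfrak{r}_\lambda$ too. We need a property of bases which an arbitrary unsplit family does not share.

For $(A)$ this property is stationarity. A uniform ultrafilter on $\kappa$ is either regular, or projects to an ultrafilter all of whose members are stationary. In both cases a small base is ruled out by $\theta$ functions which behave generically \emph{along stationary sets}. We add $\theta$ Cohen functions, and then iterate a variant of Mathias forcing whose generic set contains none of its limit points. The Mathias sets make $\mathfrak{r}_\kappa$ small. The main step is to prove that the Cohen functions stay generic along every stationary set of the final model.

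For $(B)$ the property is indecomposability. We prove in ZFC that if $\aleph_\omega$ is strong limit, then a uniform ultrafilter of character less than $2^{\aleph_\omega}$ is $\aleph_n$-indecomposable for some $n\geq1$. Such an ultrafilter concentrates, after a projection, on a definite sequence of regular cardinals. We arrange that every sequence is ruled out, some by Cohen sets and the others by non-reflecting stationary sets. A small reaping number, on the other hand, needs only two instances of GCH in each block of cardinals and three scales of length $\aleph_{\omega+1}$, and non-reflecting sets do not disturb these.

As in \cite{GMS}, $p\leq q$ means that $q$ is the stronger condition. Standard facts about iterations and lifting of embeddings can be found in \cite{Cu}, and those about pcf theory in \cite{AM}. The length of a sequence $t$ is $\ell g(t)$. An indexed family of sets is \emph{point-finite} if each point belongs to the sets of only finitely many indices. When an ultrafilter $U$ is fixed, ``almost all'' refers to $U$. Scales are taken modulo the ideal of finite sets. Our lower bounds on characters apply also to bases with respect to $\subseteq$, since these are bases in the sense of Definition \ref{basic}.

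\section{A supercompact cardinal}

In this section $\kappa$ is strongly inaccessible and $T={}^{<\kappa}\omega$, so $|T|=\kappa$. We first isolate the kind of genericity which makes all the characters large.

\begin{definition}
\label{luzin} Stationary Luzin sequences. \newline
Let $\kappa\leq\mu<\theta$. A sequence $\langle c_i:i<\theta\rangle$ of members of ${}^\kappa\omega$ is \emph{stationary $\mu$-Luzin} if for every $Y\subseteq T$, all but at most $\mu$ many $i<\theta$ satisfy:
\begin{enumerate}
\item[$(*)_{Y,i}$] If $\{\delta<\kappa:(\exists v<\omega)\ (c_i\rest\delta)^\frown\langle v\rangle\in Y\}$ is stationary, then $c_i\rest(\delta+1)\in Y$ for some $\delta<\kappa$.
\end{enumerate}
\end{definition}

The division into cases in the next proof is a classical argument from the theory of irregular ultrafilters, see \cite{Ka}.

\begin{claim}
\label{large} Large characters. \newline
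If there is a stationary $\mu$-Luzin sequence of length $\theta$, then $\mathfrak{u}_\kappa\geq\theta$.
\end{claim}

\begin{proof}
Suppose that $U$ is a uniform ultrafilter on $\kappa$ with a base $\mathcal{B}$ of size less than $\theta$. After closing $\mathcal{B}$ under final segments, every member of $U$ contains a member of $\mathcal{B}$. In each of the two cases below we define sets $Y_{A,\ell}\subseteq T$ for $A\in\mathcal{B}$ and $\ell<2$. Since $|\mathcal{B}|\cdot\mu<\theta$, we can then fix $i<\theta$ such that $(*)_{Y,i}$ holds for all these sets, and we put $c=c_i$.

For a club $D\subseteq\kappa$ with $0\in D$ let $h_D(\alpha)=\max(D\cap(\alpha+1))$.

\smallskip\noindent
\emph{Case 1: For some $D$ we have $h_D^{-1}[D']\in U$ for every club $D'$.}

Then $h_D[A]$ is stationary for every $A\in\mathcal{B}$. Let
$$Y_{A,\ell}=\{t^\frown\langle\ell\rangle:t\in T,\ \ell g(t)\in h_D[A]\}.$$
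By the choice of $c$, the function $c\circ h_D$ takes both of the values $0,1$ on every $A\in\mathcal{B}$. So neither $\{\alpha:c(h_D(\alpha))=0\}$ nor its complement contains a member of $\mathcal{B}$, a contradiction.

\smallskip\noindent
\emph{Case 2: There is no such $D$.}

We can choose a decreasing sequence $\langle D_\xi:\xi<\kappa\rangle$ of clubs containing $0$, taking intersections at limits, such that
$$X_\xi=\{\alpha<\kappa:h_{D_\xi}(\alpha)\notin D_{\xi+1}\}\in U.$$
(Keeping $0$ in the clubs is harmless, as $h_D^{-1}[\{0\}]$ is bounded.) For a fixed $\alpha$, the ordinal $h_{D_\xi}(\alpha)$ does not increase with $\xi$, and it drops whenever $\alpha\in X_\xi$. Hence the $X_\xi$ form a point-finite family. Reindex it as $\langle X_t:t\in T\rangle$, and let $s_\alpha$ be the finite set $\{t:\alpha\in X_t\}\cup\{\langle\rangle\}$. For $b\in{}^\kappa\omega$ let $d_b(\alpha)$ be the largest $\xi$ such that $b\rest\xi$ is an initial segment of a member of $s_\alpha$.

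For $A\in\mathcal{B}$ and $t\in T$ of successor length $\delta+1$, choose $\alpha(A,t)\in A\cap X_t$ and put
$$F_A(t)=\{t'(\delta):t'\in s_{\alpha(A,t)},\ \ell g(t')>\delta\}.$$
Fix a bijection between $\omega$ and $\omega\times\omega$. Applied coordinatewise, it turns each sequence $t$ of natural numbers into a pair $t^0,t^1$ of such sequences. Let
$$Y_{A,\ell}=\bigcup_{\delta<\kappa}\{t\in{}^{\delta+1}\omega:t^{1-\ell}(\delta)\notin F_A(t^\ell)\}.$$
The sets $F_A(t)$ are finite, so every member of $T$ has an immediate successor in $Y_{A,\ell}$. Thus $c$ has an initial segment in each $Y_{A,\ell}$.

Since $U$ is an ultrafilter, there are $\ell<2$ and $A\in\mathcal{B}$ such that $d_{c^\ell}\leq d_{c^{1-\ell}}$ everywhere on $A$. Choose $\delta$ with $t=c\rest(\delta+1)\in Y_{A,\ell}$, and let $\alpha=\alpha(A,t^\ell)$. Then $t^\ell\in s_\alpha$, so
$$\delta+1\leq d_{c^\ell}(\alpha)\leq d_{c^{1-\ell}}(\alpha).$$
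This gives $t^{1-\ell}(\delta)\in F_A(t^\ell)$, contradicting $t\in Y_{A,\ell}$.
\end{proof}

We turn to the forcing. Call a set $s$ of ordinals \emph{discrete} if $\sup(s\cap\gamma)<\gamma$ for every nonzero $\gamma\in s$.

\begin{definition}
\label{mathias} The discrete Mathias forcing. \newline
Let $W$ be a normal ultrafilter on $\kappa$.
\begin{enumerate}
\item[$(\aleph)$] $(s,A)\in\mathbb{M}_W$ iff $s$ is a bounded discrete subset of $\kappa$ and $A\in W$.
\item[$(\beth)$] $(s,A)\leq(t,B)$ iff $s$ is an initial segment of $t$, $t\setminus s\subseteq A$ and $B\subseteq A$.
\end{enumerate}
\end{definition}

This forcing is $\kappa$-directed closed: take the union of the first coordinates and the intersection of the second. The union $m$ of the first coordinates in a generic filter is discrete and unbounded, and $m\subseteq^*A$ for every $A\in W$. A condition $(s,A)$ is in the generic filter iff $s$ is an initial segment of $m$ and $m\setminus s\subseteq A$.

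Assume now that $\kappa$ is supercompact in $V$, and that it remains so after every $\kappa$-directed closed forcing. Fix $\kappa<\mu=\cf(\mu)<\theta=\theta^\kappa$. By a theorem of Solovay \cite{So}, $\mu^{<\kappa}=\mu$.

Let $\mathbb{C}$ consist of the partial functions from $\theta\times\kappa$ to $\omega$ of size less than $\kappa$. We identify a generic filter $C$ with its union, and write $c_i(\delta)=C(i,\delta)$. Over $V^{\mathbb{C}}$ define an iteration $\langle\mathbb{P}_\alpha:\alpha\leq\mu\rangle$ with supports of size less than $\kappa$. At stage $\alpha$ choose a name $\dot W_\alpha$ for a normal ultrafilter on $\kappa$, and force with $\mathbb{M}_{\dot W_\alpha}$. Such a name exists because $\mathbb{C}*\dot{\mathbb{P}}_\alpha$ is $\kappa$-directed closed. Let $m_\alpha$ be the set added at stage $\alpha$, and let $\mathbb{S}=\mathbb{C}*\dot{\mathbb{P}}_\mu$.

Let $\Sigma$ be the set of functions from a member of $[\mu]^{<\kappa}$ to the bounded discrete subsets of $\kappa$. It has size $\mu$, and it is the same in all the models under consideration. Call $p\in\mathbb{P}_\mu$ \emph{determined with stem} $\sigma\in\Sigma$ if $\dom(p)=\dom(\sigma)$ and $p(\alpha)=(\check\sigma(\alpha),\dot A^p_\alpha)$, where the trivial condition forces $\dot A^p_\alpha\in\dot W_\alpha$. We use the same term for $(r,p)\in\mathbb{S}$ when $p$ has this form, with $\sigma$ given in $V$.

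An increasing sequence of fewer than $\kappa$ determined conditions has a determined \emph{canonical bound}. It is obtained by taking the union of the Cohen parts and, at each coordinate, the union of the stems and the intersection of the sets $\dot A^p_\alpha$. The determined conditions are dense. Indeed, given $q_0$, use closure to choose $q_{n+1}\geq q_n$ such that $q_{n+1}\rest\alpha$ decides the first coordinate of $q_n(\alpha)$ for every $\alpha$ in the support of $q_n$, and take the limit in the same way.

Two determined conditions are compatible if their Cohen parts are compatible and their stems agree on the common domain. So $\mathbb{S}$ is $\kappa^+$-cc by the $\Delta$-system lemma. Counting nice names, one sees by induction on the stages that $\mathbb{S}$ has a dense subset of size $\theta$. Hence $\mathbb{S}$ preserves cofinalities and forces $2^\kappa=\theta$.

The following claim is the heart of the section. The ultrafilters $W_\alpha$ depend on all the Cohen functions, and we make no assumption about this dependence.

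\begin{claim}
\label{preserve} The Cohen functions remain generic. \newline
If $G=C*H$ is $\mathbb{S}$-generic, then $\langle c_i:i<\theta\rangle$ is stationary $\mu$-Luzin in $V[G]$.
\end{claim}

\begin{proof}
Fix $Y\subseteq T$ and a name $\dot Y$ for it. Let $\dot Z$ be a $\mathbb{C}$-name which is forced by the trivial condition to denote the set
$$\{(\sigma,t)\in\Sigma\times T:\text{some determined }p\in\mathbb{P}_\mu\text{ with stem }\sigma\text{ forces }t\notin\dot Y\}.$$
Put $Z=\dot Z[C]$. For each $(\sigma,t)$ choose, in $V$, a maximal antichain of $\mathbb{C}$ deciding whether $(\sigma,t)\in\dot Z$. Let $E$ be the set of all $i<\theta$ mentioned in these antichains. Then $|E|\leq\mu$, and $\dot Z[C']=Z$ for every generic $C'$ which agrees with $C$ on $E\times\kappa$.

Suppose that $i\notin E$ and $(*)_{Y,i}$ fails. So
$$S=\{\delta<\kappa:(\exists v)\ (c_i\rest\delta)^\frown\langle v\rangle\in Y\}$$
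is stationary, and some determined $q_0\in G$ forces that $\dot c_i\rest(\delta+1)\notin\dot Y$ for every $\delta$. In $V[G]$, continue $q_0$ to an increasing sequence of determined conditions $q_\xi=(r_\xi,p_\xi)\in G$, for $\xi<\kappa$. We require that for every $\alpha\in\dom(p_\xi)$ the stem of $p_{\xi+1}$ at $\alpha$ has an element above $\xi$. Limit stages can be passed because, by closure, fewer than $\kappa$ members of $G$ have an upper bound in $G$. All the proper initial segments of this sequence lie in $V$. By the chain condition there is a function $e:\kappa\to\mu$ in $V$ whose range covers $\bigcup_{\xi<\kappa}\dom(p_\xi)$.

In $V[C]$ choose a witness $p^{\sigma,t}$ for each $(\sigma,t)\in Z$. For $\alpha\in\dom(\sigma)$ let $A^{\sigma,t}_\alpha\in W_\alpha$ be the second coordinate of $p^{\sigma,t}(\alpha)$, interpreted by $H\rest\alpha$. For $\delta<\kappa$ let $Z_\delta$ consist of those $(\sigma,t)\in Z$ for which $\dom(\sigma)\subseteq e[\delta]$, all the values of $\sigma$ are subsets of $\delta$, and $\ell g(t)=\delta+1$. Then $|Z_\delta|<\kappa$. For $\alpha<\mu$ put
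$$B_\alpha=\{\gamma<\kappa:\gamma\in A^{\sigma,t}_\alpha\text{ whenever }\delta<\gamma,\ (\sigma,t)\in Z_\delta\text{ and }\alpha\in\dom(\sigma)\}.$$
This diagonal intersection is computed in $V[C][H\rest\alpha]$. Therefore $B_\alpha\in W_\alpha$ and $m_\alpha\subseteq^*B_\alpha$.

In $V[G]$, club many limit ordinals $\delta<\kappa$ satisfy the following:
\begin{enumerate}
\item If $\xi<\delta$ then $\dom(r_\xi)\subseteq\theta\times\delta$, $\dom(p_\xi)\subseteq e[\delta]$, and all the values of the stem of $p_\xi$ are subsets of $\delta$.
\item If $\alpha\in e[\delta]$ then $m_\alpha\setminus\delta\subseteq B_\alpha$.
\end{enumerate}
Choose such a $\delta$ in $S$, and choose $v$ with $t=(c_i\rest\delta)^\frown\langle v\rangle\in Y$. Let $(r,p)$ be the canonical bound of $\langle q_\xi:\xi<\delta\rangle$, and let $\sigma$ be its stem. For $\alpha\in\dom(\sigma)$, the set $\sigma(\alpha)$ is an initial segment of $m_\alpha$ and a cofinal subset of $\delta$. Thus $\sigma(\alpha)=m_\alpha\cap\delta$ and, \emph{since $m_\alpha$ is discrete}, $\delta\notin m_\alpha$.

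It follows that $(\sigma,t)\notin Z$. Otherwise $(\sigma,t)\in Z_\delta$, and for every $\alpha\in\dom(\sigma)$ we have
$$m_\alpha\setminus\sigma(\alpha)\subseteq B_\alpha\setminus(\delta+1)\subseteq A^{\sigma,t}_\alpha.$$
Each coordinate of $p^{\sigma,t}$ then belongs to the generic filter of its stage. So $p^{\sigma,t}\in H$ and $t\notin Y$, which is false.

Let $C'$ be obtained from $C$ by setting the value at $(i,\delta)$ to be $v$. Then $C'$ is generic, and it contains $r$ by (1). Since $i\notin E$, we have $(\sigma,t)\notin\dot Z[C']$. In $V[C']$ the condition $p$ is determined with stem $\sigma$, so it does not force $t\notin\dot Y$. But $(r,p)\geq q_0$ and $\dot c_i[C']\rest(\delta+1)=t$, so it does force this. We have reached a contradiction.
\end{proof}

\begin{theorem}
\label{main1} The first main theorem. \newline
Suppose that $\kappa$ is supercompact and $\kappa<\mu=\cf(\mu)<\theta=\theta^\kappa$. \newline
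Then there is a forcing extension, preserving cardinals and cofinalities from $\kappa$ upwards, in which $\kappa$ is supercompact, $\mathfrak{r}_\kappa=\mu$, $2^\kappa=\theta$ and $\Sp(\kappa)=\{\theta\}$.
\end{theorem}

\begin{proof}
First make $\kappa$ indestructible by Laver's preparation \cite{La}. This is a $\kappa$-cc forcing of size $\kappa$, so the assumptions on $\mu$ and $\theta$ persist. Now force with $\mathbb{S}$. Then $\kappa$ is supercompact and $2^\kappa=\theta$. Claims \ref{large} and \ref{preserve} give $\Sp(\kappa)=\{\theta\}$.

By the chain condition, each $X\subseteq\kappa$ lies in $V[C][H\rest\alpha]$ for some $\alpha<\mu$. Either $X$ or its complement is in $W_\alpha$, so $X$ does not split $m_\alpha$. Hence $\mathfrak{r}_\kappa\leq\mu$.

Conversely, fewer than $\mu$ unbounded subsets of $\kappa$ all lie in one model $V[C][H\rest\alpha]$. Let $\langle\gamma_\xi:\xi<\kappa\rangle$ enumerate $m_\alpha$ increasingly. If $A$ is one of the given sets, then its limit points form a member of $W_\alpha$, so $A$ meets $[\gamma_\xi,\gamma_{\xi+1})$ for all large $\xi$. The union of these intervals over the even $\xi$ splits every such $A$. Hence $\mathfrak{r}_\kappa\geq\mu$.
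\end{proof}

\section{The first singular cardinal}

Up to Theorem \ref{criterion} we work in ZFC, and assume that $\lambda=\aleph_\omega$ is a strong limit cardinal. By Shelah's pcf theory (see \cite{AM}), the cofinality of $\prod_{1\leq n<\omega}\aleph_n$ under everywhere domination is then $2^\lambda$.

Let $\nu$ be regular. An ultrafilter $U$ on $\lambda$ is \emph{$\nu$-indecomposable} if every function from $\lambda$ to $\nu$ is bounded on some member of $U$. Otherwise it is \emph{$\nu$-decomposable}. If $U$ contains a point-finite family $\langle X_\varepsilon:\varepsilon<\nu\rangle$ then $U$ is $\nu$-decomposable, as witnessed by $\alpha\mapsto\sup\{\varepsilon:\alpha\in X_\varepsilon\}$.

For regular ultrafilters, the following claim is a consequence of \cite[Lemma 2]{Wu}. We need it without regularity, and the proof is different.

\begin{claim}
\label{decomp} Small character implies indecomposability. \newline
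If a uniform ultrafilter $U$ on $\lambda$ is $\aleph_n$-decomposable for every $n\geq1$, then $\Ch(U)=2^\lambda$.
\end{claim}

\begin{proof}
Let $f_n:\lambda\to\aleph_n$ be unbounded on every member of $U$. If $A\subseteq^*X$ then some $f_n$ is bounded on $A\setminus X$. So by intersecting the members of a base with the sets $\{\alpha:f_n(\alpha)>\gamma\}$, we get a family $\mathcal{B}\subseteq U$ of size $\Ch(U)$ such that every member of $U$ contains a member of $\mathcal{B}$. It suffices to define a cofinal family $\{G_A:A\in\mathcal{B}\}$ in $\Pi=\prod_{n\geq1}\aleph_n$.

For $g\in\Pi$ let $d_g(\alpha)$ be the least $n\geq1$ such that $f_n(\alpha)\leq g(n)$ or $\alpha<\aleph_n$. For each $n\geq1$ the set $\{\alpha:d_g(\alpha)\geq n\}$ is in $U$, and it depends only on $t=g\rest[1,n)$. Denote it by $X_t$. The functions $d_g$ are linearly preordered modulo $U$.

Suppose first that some $d_{g^*}$ is least. For $A\in\mathcal{B}$ and $n\geq1$ choose $\alpha\in A$ with $d_{g^*}(\alpha)>n$, and let $G_A(n)=f_n(\alpha)$. Given $g$, take $A\in\mathcal{B}$ on which $d_{g^*}\leq d_g$. At the point $\alpha$ chosen for $A$ and $n$ we have $d_g(\alpha)>n$, so $g(n)<G_A(n)$.

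Suppose now that there is no least one. Choose $\alpha(A,t)\in A\cap X_t$ and put
$$G_A(n)=\sup\Big\{f_n(\alpha(A,t)):t\in\prod_{1\leq m<n}\aleph_m\Big\}.$$
There are fewer than $\aleph_n$ such $t$, so $G_A\in\Pi$. Given $g$, take $g'\in\Pi$ and $A\in\mathcal{B}$ such that $d_{g'}<d_g$ on $A$. For $n\geq1$ let $\alpha=\alpha(A,g'\rest[1,n))$. Then $d_g(\alpha)>d_{g'}(\alpha)\geq n$, so $g(n)<f_n(\alpha)\leq G_A(n)$.
\end{proof}

The next claim is a variant of \cite[Lemma 1]{Wu}, and rests again on the idea of \cite{Ka}.

\begin{claim}
\label{project} Locating an indecomposable ultrafilter. \newline
Let $U$ be a uniform $\nu$-indecomposable ultrafilter on $\lambda$, where $\nu<\lambda$ is regular. Then there are functions $\mathbf{n}:\lambda\to\omega$ and $f:\lambda\to\lambda$, with $f(\alpha)<\aleph_{\mathbf{n}(\alpha)}$, such that:
\begin{enumerate}
\item[$(a)$] for each $n<\omega$, almost all $\alpha$ satisfy $\mathbf{n}(\alpha)>n$;
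\item[$(b)$] for each $g\in\prod_{n<\omega}\aleph_n$, almost all $\alpha$ satisfy $f(\alpha)>g(\mathbf{n}(\alpha))$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider partitions of $\lambda$ into at most $2^\nu$ pieces. Any $\nu$ of them have a common refinement of the same kind. Say that a refinement \emph{shrinks} $\alpha$ if it decreases the cardinality of the piece containing $\alpha$.

Suppose that every such partition has such a refinement shrinking almost all $\alpha$. Build a refining sequence of length $\nu$ in which this happens at every successor step. Each $\alpha$ is shrunk only finitely often, so we get a point-finite family of $\nu$ members of $U$, which is impossible.

Fix, then, a partition with no such refinement. On a piece of size $\aleph_n$ let $\mathbf{n}$ have the value $n$, and let $f$ be a bijection onto $\aleph_n$. On finite pieces let both functions be $0$. Clause $(a)$ holds because $U$ is uniform and $2^\nu<\lambda$. If $(b)$ failed for $g$, then cutting each piece in two according to whether $f(\alpha)\leq g(\mathbf{n}(\alpha))$ would shrink almost all $\alpha$.
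\end{proof}

Call a set $S\subseteq\tau$ of limit ordinals \emph{non-reflecting} if every limit $\beta<\tau$ has a closed unbounded subset disjoint from $S$. This property is upward absolute. Here is the configuration which we intend to force.

\begin{definition}
\label{separating} Separating sequences. \newline
Let $2\leq k<\omega$, let $\langle\kappa_n:n<\omega\rangle$ be uncountable cardinals below $\lambda$ with $\kappa_{n+1}=\kappa_n^{+k+4}$, and put $\theta_n=\kappa_n^{+k}$. The sequence is \emph{separating} if:
\begin{enumerate}
\item[$(\aleph)$] $2^{\theta_n}=\theta_n^+$ and $2^{\theta_n^{++}}=\theta_n^{+3}$ for every $n$.
\item[$(\beth)$] Every subset of $\prod_n\theta_n$ of size less than $2^\lambda$ is bounded modulo finite.
\item[$(\gimel)$] For every $n$ there are sets $x_{n,i}\subseteq\theta_n$, for $i<\theta_n$, such that each $y\in[\theta_n]^{\kappa_n}$ meets both $x_{n,i}$ and its complement for all but at most $\kappa_n$ many $i$.
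\item[$(\daleth)$] For each $\ell\in\{1,2,3\}$ there are a scale $\langle g_\xi:\xi<\lambda^+\rangle$ in $\prod_n\theta_n^{+\ell}$ and non-reflecting sets $S_n\subseteq\theta_n^{+\ell}$ with the following property. For every regular uncountable $\nu<\lambda$, stationarily many $\xi<\lambda^+$ admit a sequence $\langle\zeta_\varepsilon:\varepsilon<\nu\rangle$ of ordinals below $\xi$ such that, for all large $n$, the sequence $\langle g_{\zeta_\varepsilon}(n):\varepsilon<\nu\rangle$ is increasing with limit $g_\xi(n)$, and $g_\xi(n)\in S_n$.
\end{enumerate}
\end{definition}

The conflict between indecomposability and non-reflection was discovered by Prikry and Silver \cite{Pr}, and Usuba \cite{Us} gave a diagonal version of it at singular cardinals. Case 2 below is an argument of this kind, carried out with the walks of Todor\v{c}evi\'c \cite{To}.

\begin{theorem}
\label{criterion} The combinatorial theorem. \newline
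If $\lambda=\aleph_\omega$ is strong limit and there is a separating sequence, then $\mathfrak{r}_\lambda=\lambda^+$ and $\Sp(\lambda)=\{2^\lambda\}$.
\end{theorem}

\begin{proof}
We begin with the reaping number. For $\ell\in\{1,2,3\}$, the finite modifications of the scale in $(\daleth)$ form an everywhere cofinal subset of $\prod_n\theta_n^{+\ell}$ of size $\lambda^+$. So if $|w_n|\leq\theta_n^{+\ell}$ for every $n$, then $\prod_nw_n$ is the union of $\lambda^+$ products $\prod_nw'_n$ with $|w'_n|<\theta_n^{+\ell}$. Indeed, inject each $w_n$ into $\theta_n^{+\ell}$ and cut at the values of a member of the cofinal set.

Let $I_n=[\theta_n^+,\theta_n^{++})$. By $(\aleph)$ and three applications of this observation, $\prod_n\mathcal{P}(I_n)$ is the union of $\lambda^+$ products $\prod_nw_n$ with $|w_n|\leq\theta_n$. Consider one of these products. The members of $w_n$ divide $I_n$ into at most $2^{\theta_n}=\theta_n^+$ classes. Hence some $B_n\subseteq I_n$ of size $\theta_n^{++}$ is contained in, or disjoint from, each member of $w_n$. Let $\mathcal{R}$ consist of the sets $\bigcup_{n\in a}B_n$, for all our products and all infinite $a\subseteq\omega$. Then $\mathcal{R}\subseteq[\lambda]^\lambda$ and $|\mathcal{R}|\leq\lambda^+$.

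Given $X\subseteq\lambda$, take a product which contains $\langle X\cap I_n:n<\omega\rangle$. Either infinitely many of its sets $B_n$ are contained in $X$, or infinitely many are disjoint from $X$. So $X$ fails to split some member of $\mathcal{R}$, and $\mathfrak{r}_\lambda=\lambda^+$.

Now suppose that $U$ is a uniform ultrafilter on $\lambda$ with a base $\mathcal{B}$ of size less than $2^\lambda$. By Claim \ref{decomp}, $U$ is $\nu$-indecomposable for some regular uncountable $\nu<\lambda$. Take $\mathbf{n}$ and $f$ from Claim \ref{project}. There are $l\leq k+3$, a set $X^*\in U$ and a function $\mathbf{m}:X^*\to\omega$ such that $\aleph_{\mathbf{n}(\alpha)}=\kappa_{\mathbf{m}(\alpha)}^{+l}$ on $X^*$. From now on we consider only points of $X^*$. The function $\mathbf{m}$ exceeds each constant almost everywhere, and
\begin{equation}
\label{above}
\text{if }g\in\prod_n\kappa_n^{+l}\text{, then }f(\alpha)>g(\mathbf{m}(\alpha))\text{ for almost all }\alpha.
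\end{equation}

\smallskip\noindent
\emph{Case 1: $l\leq k$.}

For $A\in\mathcal{B}$ let $A_n=\{f(\alpha):\alpha\in A,\ \mathbf{m}(\alpha)=n\}\subseteq\theta_n$. By \eqref{above}, $A_n$ is unbounded in $\kappa_n^{+l}$ for infinitely many $n$. For each such $n$, apply $(\gimel)$ to $\kappa_n$ disjoint subsets of $A_n$ of size $\kappa_n$. We get $g_A(n)<\theta_n$ such that $A_n\cap x_{n,i}$ and $A_n\setminus x_{n,i}$ have size at least $\kappa_n$ whenever $i\geq g_A(n)$. For the other $n$ put $g_A(n)=0$.

By $(\beth)$, some $g\in\prod_n\theta_n$ eventually dominates all the $g_A$. The set
$$\{\alpha:f(\alpha)\in x_{\mathbf{m}(\alpha),g(\mathbf{m}(\alpha))}\}$$
then splits every member of $\mathcal{B}$, a contradiction.

\smallskip\noindent
\emph{Case 2: $l=k+\ell$, where $\ell\in\{1,2,3\}$.}

Take $g_\xi$ and $S_n$ from $(\daleth)$. Fix $n$ for the moment. For each limit $\beta<\theta_n^{+\ell}$ choose a club $C_\beta\subseteq\beta$ disjoint from $S_n$, and put $C_{\beta+1}=\{\beta\}$ for all $\beta$. The walk from $\beta$ to $\gamma\leq\beta$ is the finite decreasing sequence given by $\beta_0=\beta$ and $\beta_{i+1}=\min(C_{\beta_i}\setminus\gamma)$, which stops at $\gamma$. If $\delta\in S_n\cap\beta$ and $\beta_0>\dots>\beta_j=\delta$ is the walk from $\beta$ to $\delta$, let
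$$\rho_n(\delta,\beta)=\max_{i<j}\sup(C_{\beta_i}\cap\delta).$$
As $\delta$ is not a limit point of these sets, $\rho_n(\delta,\beta)<\delta$. If $\rho_n(\delta,\beta)<\gamma\leq\delta$ then none of them meets $[\gamma,\delta)$, so the walk from $\beta$ to $\gamma$ passes through $\delta$. Consequently, for all $\beta$ and $\gamma$,
\begin{equation}
\label{finite}
\{\delta\in S_n\cap\beta:\rho_n(\delta,\beta)<\gamma\leq\delta\}\text{ is finite.}
\end{equation}

Let $\xi$ and $\langle\zeta_\varepsilon:\varepsilon<\nu\rangle$ be as in $(\daleth)$. By \eqref{above}, for almost all $\alpha$ we have $g_\xi(n)\in S_n\cap f(\alpha)$, where $n=\mathbf{m}(\alpha)$, and there is $\varepsilon(\alpha)<\nu$ with $\rho_n(g_\xi(n),f(\alpha))<g_{\zeta_{\varepsilon(\alpha)}}(n)$. By indecomposability, $\varepsilon(\alpha)$ is bounded on a member of $U$. So there is $\zeta(\xi)<\xi$ such that $U$ contains the set $X_\xi$ of all $\alpha$ which satisfy, with $n=\mathbf{m}(\alpha)$,
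$$g_\xi(n)\in S_n\cap f(\alpha)\quad\text{and}\quad\rho_n(g_\xi(n),f(\alpha))<g_{\zeta(\xi)}(n)<g_\xi(n).$$
By Fodor's lemma, $\zeta(\xi)$ has a constant value $\zeta$ for $\lambda^+$ many $\xi$. Color each pair $\xi<\xi'$ of these by the least $n$ from which $g_\xi$ stays below $g_{\xi'}$. Since $2^\nu<\lambda$, the Erd\H{o}s--Rado theorem gives a homogeneous set $J$ of size $\nu$, say of color $n_0$.

If $n=\mathbf{m}(\alpha)\geq n_0$, then the ordinals $g_\xi(n)$ for $\xi\in J$ are distinct. By \eqref{finite}, applied to $\beta=f(\alpha)$ and $\gamma=g_\zeta(n)$, such an $\alpha$ lies in $X_\xi$ for only finitely many $\xi\in J$. Thus the sets $\{\alpha\in X_\xi:\mathbf{m}(\alpha)\geq n_0\}$, for $\xi\in J$, form a point-finite family in $U$. This contradicts $\nu$-indecomposability.
\end{proof}

It remains to force a separating sequence. Fix $2\leq k<\omega$. Our assumption is:
\begin{enumerate}
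\item[$(H_k)$] GCH holds, and there is a definable elementary embedding $j:V\to M$ with critical point $\kappa$ such that ${}^\kappa M\subseteq M$ and $(\kappa^{+k})^M=\kappa^{+k}$.
\end{enumerate}
Under GCH, a $(\kappa+k)$-strong cardinal $\kappa$ suffices. We use Woodin's construction of a measurable cardinal violating GCH (see \cite[\S25]{Cu}), in the following form proved by Ben Shalom \cite{BS}.

\begin{theorem}
\label{woodin} Blowing up the power of a measurable. \newline
Assume $(H_k)$, and assume that every member of $M$ is $j(F)(\beta)$ for some $\beta<\kappa^{+k}$ and some function $F$ on $\kappa$. Force with the Easton support iteration which adds $\alpha^{+k}$ Cohen subsets to every inaccessible $\alpha\leq\kappa$. Then $j$ lifts to an elementary embedding of the extension, definable in the extension.
\end{theorem}

For a regular uncountable $\tau$, let $\NR(\tau)$ be the usual forcing for adding a non-reflecting stationary set. A condition is a function $p:\gamma\to2$, with $\gamma<\tau$, which takes the value $1$ only at limit ordinals and vanishes on a club of every limit $\beta\leq\gamma$. The order is end-extension. This forcing is $\tau$-strategically closed, it has size $\tau$ under GCH, and the generic set is stationary in each cofinality below $\tau$ (see \cite[\S6]{Cu}).

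\begin{claim}
\label{prepare} The preparation. \newline
Assume $(H_k)$ and let $\theta=\kappa^{+k}$. In some cofinality preserving extension there is a normal ultrafilter $W$ on $\kappa$, with ultrapower $j_W:V\to N$, such that:
\begin{enumerate}
\item[$(a)$] $2^\kappa=\theta=(\kappa^{+k})^N$.
\item[$(b)$] If $\alpha<\kappa$ is inaccessible, then GCH holds at $\alpha^{+k}$ and at $\alpha^{+k+2}$. Moreover, there are sets $x_i\subseteq\alpha^{+k}$, for $i<\alpha^{+k}$, such that each $y\in[\alpha^{+k}]^\alpha$ meets both $x_i$ and its complement for all but at most $\alpha$ many $i$.
\item[$(c)$] For each $\ell\in\{1,2,3\}$ there are a set $S^\ell\in N$, which is a non-reflecting subset of $(\theta^{+\ell})^N$ in $N$, and an increasing continuous sequence $\langle\delta^\ell_\xi:\xi<\kappa^+\rangle$ cofinal in $(\theta^{+\ell})^N$, such that $\{\xi:\delta^\ell_\xi\in S^\ell\}$ is stationary in each cofinality below $\kappa$.
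\item[$(d)$] There is an $N$-generic filter $K$ for $\Col(\theta^{+3},<j_W(\kappa))^N$.
\end{enumerate}
\end{claim}

\begin{proof}
Passing to the derived extender, we may assume that every member of $M$ is $j(F)(\beta)$ for some $\beta<\theta$ and some function $F$ on $\kappa$. This property is inherited by liftings of $j$. By GCH, $j(\kappa)$ is the union of the $\kappa^+$ sets $j(F)[\theta]$, where $F:\kappa\to\kappa$ is in the original ground model. Each of them is in $M$ and has size at most $\theta$ there.

We shall use this as follows. Suppose that $M'$ is a generic extension of $M$ which is closed under $\kappa$-sequences in the current universe. Suppose that, in $M'$, a forcing $\mathbb{Q}$ is $(\theta+1)$-strategically closed and has at most $j(\kappa)$ maximal antichains. Enumerate them in $M'$, and treat together those whose indices lie in one set $j(F)[\theta]$. We obtain:
\begin{enumerate}
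\item[$(\dagger)$] There are dense open sets $\mathcal{D}_\xi\in M'$, for $\xi<\kappa^+$, such that a filter meeting all of them is $M'$-generic for $\mathbb{Q}$.
\end{enumerate}
Such a filter exists. Build an increasing sequence of length $\kappa^+$ according to a winning strategy in $M'$, noting that all its proper initial segments are in $M'$.

\smallskip\noindent
\emph{Step 1.} Force with $\NR(\kappa^+)$, and let $S^*\subseteq\kappa^+$ be the generic set. No $\kappa$-sequences are added, so the image of the generic filter generates an $M$-generic filter and $j$ lifts (\cite[\S15]{Cu}). The assumption $(H_k)$ still holds, and we rename the models $V$ and $M$. The remaining steps are $\kappa^+$-cc and preserve cofinalities, so $S^*$ stays stationary in each cofinality.

\smallskip\noindent
\emph{Step 2.} Let $\mathbb{R}$ be the Easton support iteration which forces at every inaccessible $\alpha<\kappa$ with
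$$\NR(\alpha^{+k+1})*\NR(\alpha^{+k+2})*\NR(\alpha^{+k+3}).$$
It is $\kappa$-cc of size $\kappa$, and it preserves cofinalities and GCH. Let $G$ be generic. Then $M[G]$ is closed under $\kappa$-sequences in $V[G]$, and so is every generic extension of $M[G]$ constructed inside $V[G]$. We construct the three generic objects for stage $\kappa$ of $j(\mathbb{R})$, one after the other.

Let $M'$ be the model obtained so far, let $\mathbb{Q}=\NR(\theta^{+\ell})^{M'}$, and take the sets $\mathcal{D}_\xi$ from $(\dagger)$. Define increasing conditions $p_\xi$, for $\xi<\kappa^+$, with domains $\delta^\ell_\xi$. Let $p_0$ be empty. Let $p_{\xi+1}\in\mathcal{D}_\xi$ properly extend $p_\xi$, with
$$p_{\xi+1}(\delta^\ell_\xi)=1\quad\text{iff}\quad\xi\in S^*.$$
At a limit $\xi$ take the union. It belongs to $M'$, and its domain is less than $(\theta^{+\ell})^{M'}$, by closure under $\kappa$-sequences. To see that it is a condition, take a club $D\subseteq\xi$ disjoint from $S^*$. Then $\{\delta^\ell_\zeta:\zeta\in D\}\in M'$ is a club of $\delta^\ell_\xi$ on which $p_\xi$ vanishes.

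These conditions generate an $M'$-generic filter. So the ordinals $\delta^\ell_\xi$ are cofinal in $(\theta^{+\ell})^{M'}$, and the generic set $S^\ell$ contains $\delta^\ell_\xi$ exactly when $\xi\in S^*$.

The rest of $j(\mathbb{R})$ is $(\theta+1)$-strategically closed and $j(\kappa)$-cc of size $j(\kappa)$. By $(\dagger)$ it has a generic filter in $V[G]$. So $j$ lifts, and $(H_k)$ holds once more.

\smallskip\noindent
\emph{Step 3.} Apply Theorem \ref{woodin}. Let $j:V\to M^*$ be the lifted embedding, where $V$ is now the final model, and let $W$ be the derived normal ultrafilter. The model $M^*$ is a cofinality preserving extension of the earlier target models, and $2^\alpha=\alpha^{+k}$ for every inaccessible $\alpha\leq\kappa$.

We check that $j=j_W$. The ultrapower $N$ contains $\mathcal{P}(\kappa)$ and satisfies $2^\kappa=\kappa^{+k}$. Hence it computes $\kappa^+,\dots,\kappa^{+k}$ correctly, as does $M^*$. The factor map from $N$ to $M^*$ is the identity on $\kappa+1$ and fixes these cardinals, so it is the identity on $\theta$. Its range therefore contains every $j(F)(\beta)$ with $\beta<\theta$. So it is onto, and $N=M^*$.

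This proves $(a)$ and $(c)$, and $(d)$ follows from $(\dagger)$. The instances of GCH in $(b)$ follow by counting names. Finally, view the forcing at stage $\alpha$ as adding sets $x_i\subseteq\alpha^{+k}$, for $i<\alpha^{+k}$, with conditions of size less than $\alpha$. The later stages add no $\alpha$-sequences. So by the $\alpha^+$-cc, each $y\in[\alpha^{+k}]^\alpha$ is added by the earlier stages together with $\alpha$ many of the $x_i$. Every other $x_i$ is generic over a model containing $y$, so it neither contains $y$ nor is disjoint from it.
\end{proof}

From now on $V$ is the model of Claim \ref{prepare}. We make $\kappa$ into $\aleph_\omega$ by the Prikry forcing with collapses of Magidor \cite{Ma}, in Woodin's version with a guiding generic (see \cite{Gi1}).

\begin{definition}
\label{prikry} Prikry forcing with collapses.
\begin{enumerate}
\item[$(\aleph)$] A \emph{stem} is a sequence $s=\langle q_0,\alpha_0,q_1,\dots,\alpha_{n-1},q_n\rangle$. Here the $\alpha_i$ are increasing inaccessibles below $\kappa$, $q_0\in\Col(\omega,<\kappa)$, and for $i<n$ we have $q_{i+1}\in\Col(\alpha_i^{+k+3},<\kappa)$ and $q_i\in V_{\alpha_i}$.
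\item[$(\beth)$] An \emph{upper part} is a pair $(A,H)$, where $A\in W$ consists of inaccessibles, $H(\alpha)\in\Col(\alpha^{+k+3},<\kappa)$ for $\alpha\in A$, and $[H]_W\in K$.
\item[$(\gimel)$] A condition in $\mathbb{P}$ is a triple $(s,A,H)$ of this form with $s\in V_{\min(A)}$.
\item[$(\daleth)$] A condition is extended by strengthening the $q_i$, appending finitely many pairs $\langle\alpha,q\rangle$ with $\alpha\in A$ and $q\supseteq H(\alpha)$, shrinking $A$, and strengthening the values of $H$. An extension of a condition or of a stem is \emph{direct} if no pair is appended.
\end{enumerate}
\end{definition}

We use the following standard properties of $\mathbb{P}$. Conditions with the same stem are compatible, so $\mathbb{P}$ is $\kappa^+$-cc. Every condition has a direct extension deciding any given statement (the Prikry property). The ordinals in the stems of a generic filter form a sequence $\langle\kappa_n:n<\omega\rangle$, which is eventually contained in each member of $W$. The uncountable cardinals below $\kappa$ in the extension are exactly the $(\kappa_n^{+l})^V$ with $l\leq k+3$. Finally, every bounded subset of $\kappa_n^{+k+3}$ is added by the product $\mathbb{L}_n$ of the collapses below $\kappa_n$, a forcing of size $\kappa_n$.

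Bounding lemmas like the next one are well known. We give the proof, since we need it also at the cardinals where the collapses begin.

\begin{claim}
\label{bound} Bounding by old functions. \newline
Let $k\leq l\leq k+3$. For every $g\in\prod_n\kappa_n^{+l}$ in $V^{\mathbb{P}}$ there is $F\in V$, with $F(\alpha)<\alpha^{+l}$ for all inaccessible $\alpha<\kappa$, such that $g(n)<F(\kappa_n)$ for all large $n$.
\end{claim}

\begin{proof}
Since ${}^\kappa N\subseteq N$, any $\kappa$ members of $K$ have an upper bound in $K$. So by normality, upper parts $(A_x,H_x)$ indexed by members $x$ of $V_\kappa$ have a \emph{diagonal bound}. This is an upper part $(A,H)$ such that $\beta\in A_x$ and $H(\beta)\supseteq H_x(\beta)$ whenever $\beta\in A$ and $x\in V_\beta$.

Let $\dot g$ be a name for a member of the product. Call a stem $s$ whose last ordinal is $\alpha_n$ \emph{decisive} if some condition with stem $s$ decides $\dot g(n)$. The value $\gamma(s)<\alpha_n^{+l}$ depends only on $s$, and direct extensions of a decisive stem are decisive.

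We show that every stem $s$ with last ordinal $\alpha_n$ has a decisive direct extension. Suppose not. By the Prikry property, for each direct extension $s'$ of $s$ and each $\gamma<\alpha_n^{+l}$ there is a condition $p_{s',\gamma}$ which forces $\dot g(n)\neq\gamma$, and whose stem directly extends $s'$. Let $(A,H)$ be a diagonal bound of their upper parts. Shrink $A$ so that $s\in V_{\min(A)}$, and so that the stem of $p_{s',\gamma}$ is in $V_\beta$ whenever $\beta\in A$ and $s'\in V_\beta$.

Extend $(s,A,H)$ non-directly to a condition $p$ which forces $\dot g(n)=\gamma$ for some $\gamma$. Let $\beta$ be the first new ordinal in its stem, and let $s'$ be the part of the stem before $\beta$. Replacing $s'$ in $p$ by the stem of $p_{s',\gamma}$ gives a common extension of $p$ and $p_{s',\gamma}$, a contradiction.

For an inaccessible $\alpha<\kappa$, consider the set of $q\in\Col(\alpha^{+k+3},<\kappa)$ such that every stem $t\in V_\alpha$ has a direct extension $t'\in V_\alpha$ for which ${t'}^\frown\langle\alpha,q\rangle$ is decisive. There are only $\alpha$ stems $t$, so by closure this set is dense and open. By the genericity of $K$ there is $H^*$, with $[H^*]_W\in K$, such that $H^*(\alpha)$ is in this set for every $\alpha$. Define
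$$F(\alpha)=\sup\{\gamma(s)+1:s=t^\frown\langle\alpha,H^*(\alpha)\rangle\text{ is decisive}\}<\alpha^{+l}.$$
Choose a witnessing condition for each decisive stem. Let $(A,H)$ be a diagonal bound of their upper parts, with $H(\alpha)\supseteq H^*(\alpha)$ on $A$.

The conditions $p_0$ whose upper part is stronger than $(A,H)$ are dense. Suppose that $p\geq p_0$, and that $\alpha=\alpha_n$ occurs in the stem of $p$ but not in that of $p_0$. Strengthen the part of the stem of $p$ before $\alpha$ to some $t'$ such that $s={t'}^\frown\langle\alpha,H^*(\alpha)\rangle$ is decisive. The resulting condition extends the witness for $s$, so it forces $\dot g(n)<F(\alpha)$. Hence $p_0$ forces $\dot g(n)<F(\kappa_n)$ for all large $n$.
\end{proof}

\begin{theorem}
\label{main2} The second main theorem. \newline
Let $2\leq k<\omega$ and assume $(H_k)$. Then in some forcing extension $\aleph_\omega$ is strong limit,
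$$\mathfrak{r}_{\aleph_\omega}=\aleph_{\omega+1},\qquad2^{\aleph_\omega}=\aleph_{\omega+k}\qquad\text{and}\qquad\Sp(\aleph_\omega)=\{\aleph_{\omega+k}\}.$$
Moreover, the statement ``$\aleph_\omega$ is strong limit and $\mathfrak{r}_{\aleph_\omega}<\mathfrak{u}_{\aleph_\omega}$'' is equiconsistent with the existence of a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\end{theorem}

\begin{proof}
Force with $\mathbb{P}$ over the model of Claim \ref{prepare}. In the extension $\lambda=\kappa=\aleph_\omega$ is strong limit and $\kappa_{n+1}=\kappa_n^{+k+4}$. Since $\mathbb{P}$ is $\kappa^+$-cc of size $\theta$, we have $2^\lambda=\theta=\lambda^{+k}$. By Theorem \ref{criterion}, it suffices to verify the clauses of Definition \ref{separating}.

Clause $(\aleph)$ follows from \ref{prepare}$(b)$, because every subset of $\theta_n^{++}$ is added by $\mathbb{L}_n$.

For $(\gimel)$ let $x_{n,i}$ be the sets given by \ref{prepare}$(b)$ at $\kappa_n$. Every $y\in[\theta_n]^{\kappa_n}$ has an $\mathbb{L}_n$-name $\dot y$ which is forced to be of size $\kappa_n$. For $q\in\mathbb{L}_n$, the set of ordinals which some extension of $q$ forces into $\dot y$ is in $V$ and has size at least $\kappa_n$. There are $\kappa_n$ such sets, so for all but at most $\kappa_n$ many $i$ each of them meets both $x_{n,i}$ and its complement. By density, $y$ meets both for every such $i$.

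Now let $\ell\leq3$. For each $\delta<(\theta^{+\ell})^N$ choose $F_\delta$ with $[F_\delta]_W=\delta$ and $F_\delta(\alpha)<\alpha^{+k+\ell}$. The functions $\langle F_\delta(\kappa_n):n<\omega\rangle$ increase with $\delta$ modulo finite. By Claim \ref{bound} they are cofinal in $\prod_n\theta_n^{+\ell}$. For $\ell=0$ this is a scale of regular length $\theta=2^\lambda$, which gives $(\beth)$.

For $\ell\in\{1,2,3\}$ put $g_\xi(n)=F_{\delta^\ell_\xi}(\kappa_n)$. By \ref{prepare}$(c)$ this is a scale of length $\lambda^+$. Let $\alpha\mapsto S(\alpha)$ represent $S^\ell$, where each $S(\alpha)\subseteq\alpha^{+k+\ell}$ is non-reflecting, and put $S_n=S(\kappa_n)$.

Suppose that $\nu<\lambda$ is regular and uncountable. The set of $\xi<\lambda^+$ with $\cf^V(\xi)=\nu$ and $\delta^\ell_\xi\in S^\ell$ is still stationary, by the chain condition. For such a $\xi$ take, in $V$, an increasing sequence $\langle\zeta_\varepsilon:\varepsilon<\nu\rangle$ cofinal in $\xi$. In $N$, the sequence $\langle\delta^\ell_{\zeta_\varepsilon}:\varepsilon<\nu\rangle$ is increasing with limit $\delta^\ell_\xi\in S^\ell$. Since $\nu<\kappa$, this sequence is represented by $\alpha\mapsto\langle F_{\delta^\ell_{\zeta_\varepsilon}}(\alpha):\varepsilon<\nu\rangle$. By \L o\'s's theorem the corresponding statement holds on a member of $W$, and hence at $\kappa_n$ for all large $n$. This is $(\daleth)$.

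As for the equiconsistency, Gitik \cite{Gi1} showed that $(H_2)$ can be forced from $o(\kappa)=\kappa^{++}$ (see also \cite[\S25]{Cu}). Conversely, $\mathfrak{r}_{\aleph_\omega}<\mathfrak{u}_{\aleph_\omega}$ implies $2^{\aleph_\omega}>\aleph_{\omega+1}$. If $\aleph_\omega$ is strong limit then the singular cardinal hypothesis fails, and by \cite{Gi2} there is an inner model with $o(\kappa)=\kappa^{++}$.
\end{proof}

The proof of Theorem \ref{criterion} divides the cardinals below $\aleph_\omega$ into finitely many sequences of regular cardinals. At uncountable cofinality one would also have to deal with the singular cardinals below $\lambda$.

\begin{question}
Is $\mathfrak{r}_\lambda<\mathfrak{u}_\lambda$ consistent for a strong limit singular $\lambda$ of uncountable cofinality?
\end{question}

In all of our models the ultrafilter number is as large as possible. It would be interesting to combine the present methods with those of \cite{BFFM} and \cite{GMS}.

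\begin{question}
Is $\mathfrak{r}_\lambda<\mathfrak{u}_\lambda<2^\lambda$ consistent for an uncountable strong limit cardinal $\lambda$?
\end{question}

\end{document}
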